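\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^1}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\area}{area}

\title{Long simple geodesics on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the polyhedral surfaces that carry arbitrarily long simple closed geodesics, with no assumption on convexity, cone angles or holonomy. The main step is to show that all long simple closed geodesics and all long simple saddle connections lie in finitely many half-translation subsurfaces. As a consequence, the simple saddle connections grow quadratically, or are unbounded in the arc graph, only on half-translation surfaces. We also answer three questions of Protasov.
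\end{abstract}

\section{Introduction}

Simple closed geodesics are scarce on polyhedra. By the Gauss--Bonnet formula, a generic convex polyhedron has none. A tetrahedron with congruent faces has arbitrarily long ones, but it is the only convex polyhedron with this property \cite{protasov_08, protasov_23}, and even the only convex surface \cite{akopyan_petrunin}. Without convexity, there are many more examples. They include all half-translation surfaces, as well as some, but not all, flat surfaces whose holonomy has larger finite order \cite{fu_leininger}. In this paper, we answer the question of which polyhedral surfaces have arbitrarily long simple closed geodesics, raised in \cite{protasov_23}.

By a \emph{polyhedral surface} we mean a closed oriented surface $S$ glued from finitely many Euclidean triangles. Its closed geodesics are required to avoid the vertices. A \emph{ruled domain} is a piece of $S$, cut out by finitely many saddle connections, that carries a parallel line field parallel to its boundary; we call this line field a \emph{ruling} (see Definition~\ref{def:ruled}). Geodesics in a ruled domain have constant slope, so they never cross themselves. Our first result says that this is the only way for a long geodesic to be simple.

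\begin{theorem}[Long simple geodesics lie in ruled domains]\label{thm:main}
For any polyhedral surface $S$, there exist a constant $L$ and finitely many ruled domains such that every simple closed geodesic and every simple saddle connection of length at least $L$ lies in one of these domains.
\end{theorem}

A ruled domain need not contain long closed geodesics, as the example of a Euclidean cylinder shows. However, a single additional geodesic is enough to guarantee them.

\begin{theorem}[Surfaces with long simple closed geodesics]\label{thm:criterion}
A polyhedral surface has arbitrarily long simple closed geodesics if and only if one of its ruled domains contains a closed geodesic transverse to the ruling.
\end{theorem}

Theorem~\ref{thm:main} also controls the position of the simple geodesics in the \emph{arc-and-curve graph}. This is the connected graph whose vertices are the isotopy classes of essential arcs and curves on $S$, punctured at its vertices, and whose edges record disjointness. The arcs span the \emph{arc graph}, which is also connected. On a half-translation surface, the saddle connections span an isometrically embedded subgraph \cite{minsky_taylor} which is quasi-isometric to the tree of countably infinite valence \cite{dprt}. On any other surface, every ruled domain has a boundary saddle connection, and this is disjoint from all geodesics in the domain.

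\begin{corollary}[Bounded in the arc graph]\label{cor:bounded}
If $S$ is not a half-translation surface, then its simple saddle connections have finite diameter in the arc graph, and its simple closed geodesics have finite diameter in the arc-and-curve graph. \qed
\end{corollary}

Fu and Leininger proved this for holonomy of finite order \cite{fu_leininger}, and theirs is the earlier work closest to ours. They pass to a finite cover that is a half-translation surface. No such cover exists when the holonomy is infinite, which is the typical case. For arbitrary holonomy, Itoh, Rouyer and V\^{\i}lcu showed that a \emph{dense} simple geodesic ray forces $S$ to be a half-translation surface \cite{irv}.

Next, we consider the number $N(R)$ of simple saddle connections of length at most $R$. Up to a factor of $2$, this also bounds the number of parallel families of simple closed geodesics of length at most $R$. The last case below is Masur's theorem \cite{masur_88, masur_90}.

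\begin{theorem}[Growth trichotomy]\label{thm:growth}
Let $S$ be a polyhedral surface.
\begin{enumerate}[label=(\roman*)]
\item If $S$ has no simple closed geodesic, then $N(R)$ is bounded.
\item If $S$ has a simple closed geodesic but is not a half-translation surface, then $N(R)$ grows at least linearly and $N(R)/R^2 \to 0$.
\item If $S$ is a half-translation surface, then $N(R)$ grows quadratically.
\end{enumerate}
\end{theorem}

Protasov works with a wider class of curves, which we call \emph{taut}. These are the embedded closed curves that are locally shortest; they may pass through vertices of angle at least $2\pi$. A taut curve visits each vertex at most once. Hence it is either a simple closed geodesic or a union of boundedly many simple saddle connections.

\begin{corollary}[Finiteness]\label{cor:finite}
A polyhedral surface with no simple closed geodesic has only finitely many taut curves, and only finitely many triangulations by saddle connections. \qed
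\end{corollary}

For arbitrarily long taut curves through vertices, we prove only this necessary condition. Protasov constructs such curves on a union of seven cubes, where they run along some of the edges. He then asks three questions \cite[Problems 1--3]{protasov_23}. Can a non-convex polyhedron have arbitrarily long taut curves that contain no edge? How few vertices can a non-convex polyhedron with arbitrarily long taut curves have? Are there polyhedra in spherical or hyperbolic space with infinitely many taut curves? As in his paper, we regard curves as equivalent if they cross the same edges in the same order.

\begin{theorem}[Protasov's questions]\label{thm:protasov}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a non-convex polyhedron in $\R^3$ with five vertices that has arbitrarily long simple closed geodesics avoiding all vertices. No non-convex polyhedron has fewer vertices.
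\item On any closed oriented surface glued from finitely many spherical triangles, the taut curves have bounded length and fall into finitely many equivalence classes.
\end{enumerate}
\end{theorem}

The hyperbolic half of the third question needs no new argument, since Borisenko and Sukhorebska found infinitely many simple closed geodesics on each regular hyperbolic tetrahedron \cite{borisenko_sukhorebska}.

Our proof of Theorem~\ref{thm:main} starts from an observation in Protasov's treatment of convex polyhedra: the complement of a long simple geodesic contains long strips, and these are thin because the area is finite. We add two ingredients. First, the angles of the strips are so small that their \emph{sum}, counted with multiplicity, tends to zero. This makes the limit a finite union of bands of parallel segments. Second, we show that the geodesics eventually lie \emph{inside} their limit, rather than merely close to it. After this, the theory of half-translation surfaces applies, whatever the holonomy of $S$ may be. The argument uses compactness and gives no explicit value for $L$.

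\section{Background}

In this section, we fix our conventions for polyhedral surfaces, introduce ruled domains, and state the results on half-translation surfaces that we need.

\subsection{Polyhedral surfaces}

Let $S$ be a closed, connected, oriented surface obtained by gluing finitely many Euclidean triangles isometrically along their sides. We keep this triangulation fixed. Write $\ZZ$ for its set of vertices and $X = S \setminus \ZZ$. We call $S$ a \emph{half-translation surface} if $X$ admits a parallel line field. The letter $C$ denotes constants that depend only on the triangulated surface.

\begin{definition}[Geodesics]
A \emph{geodesic} is a locally straight path in $X$. A \emph{saddle connection} is a geodesic of finite length that converges to a point of $\ZZ$ at each end. Two geodesics \emph{cross} if they meet transversely. A saddle connection or a primitive closed geodesic is \emph{simple} if it does not cross itself.
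\end{definition}

\begin{lemma}[Crossings and length]\label{lem:length}
A geodesic of length $\ell$ crosses the edges of the triangulation at most $C(\ell+1)$ times.
\end{lemma}

\begin{proof}
A sufficiently short geodesic either crosses at most one edge or lies in a small cone around a vertex. In the second case, it subtends an angle of less than $\pi$ at the vertex, and so it crosses boundedly many edges.
\end{proof}

In particular, there are only finitely many saddle connections of bounded length, and only finitely many parallel families of closed geodesics of bounded length.

\begin{lemma}[Embedded cylinders]\label{lem:cylinder}
Every simple closed geodesic is a core curve of an embedded open Euclidean cylinder in $X$ whose two boundary components consist of saddle connections.
\end{lemma}

\begin{proof}
Translate the given geodesic $c_0$ sideways to obtain closed geodesics $c_y$, where $y$ ranges over a maximal open interval. The set of pairs $(y,y')$ for which $c_y$ crosses $c_{y'}$ is open. It is also closed: near a point where $c_y$ and $c_{y'}$ are tangent, their translates are parallel, so crossings cannot accumulate there. This set does not contain $(0,0)$, and hence it is empty. Therefore the $c_y$ foliate an open subset of $X$. As $\ZZ \neq \emptyset$, this subset is not a torus, so it is a cylinder. Its height is finite since $S$ has finite area, and both of its boundary components meet $\ZZ$ by maximality.
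\end{proof}

\subsection{Ruled domains}\label{sec:ruled}

\begin{definition}[Ruled domain]\label{def:ruled}
Let $W$ be a component of the complement in $X$ of a finite, possibly empty, collection of pairwise disjoint simple saddle connections. A \emph{ruling} of $W$ is a parallel line field on $W$ that is parallel to each boundary saddle connection, on each side where that saddle connection borders $W$. We call $W$ a \emph{ruled domain} if it has a ruling. The maximal geodesics tangent to the ruling are its \emph{leaves}.
\end{definition}

A ruled domain with empty boundary is equal to $X$, and occurs only if $S$ is a half-translation surface. We always think of the ruling as horizontal.

Every ruled domain $W$ can be closed up as follows. Its completion in the path metric is a compact surface whose boundary consists of horizontal saddle connections. Fold each of these at its midpoint, gluing its two halves together. The result is a half-translation surface $W^*$, on which we mark the midpoints and the points coming from $\ZZ$. Each boundary saddle connection becomes a horizontal saddle connection on $W^*$, which we call a \emph{slit}. We recover $W$ by deleting the slits and the marked points.

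Only finitely many leaves of $W$ are saddle connections. Cutting along them decomposes $W$ into finitely many ruled domains, which we call the \emph{pieces} of $W$. By Lemma~\ref{lem:cylinder}, each piece either is a cylinder of closed leaves or has no closed leaf. In particular, the closed leaves of $W$ have bounded length.

\subsection{Half-translation surfaces}

A \emph{translation surface} is a polyhedral surface with a parallel unit vector field on $X$. Every half-translation surface has a branched cover of degree at most two that is a translation surface. The group $\mathrm{SL}(2,\R)$ acts on translation surfaces by deforming the triangles linearly. This preserves area, cone angles, saddle connections and closed geodesics.

\begin{theorem}[Short wide cylinders \cite{vorobets}]\label{thm:vorobets}
On a translation surface of area $a$ whose cone angles add up to $2\pi m$, there is a cylinder of closed geodesics with circumference at most $2^{2^{4m}}\sqrt{a}$ and area at least $a/m$. \qed
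\end{theorem}

\begin{theorem}[Counting in sectors \cite{dozier}]\label{thm:dozier}
For each translation surface, there is a constant $c$ with the following property. For every non-degenerate interval $I$ of directions and all sufficiently large $R$, at most $c\,|I|\,R^2$ saddle connections have length at most $R$ and direction in $I$. \qed
\end{theorem}

Disarlo, Pan, Randecker and Tang prove that balls in the graph of slopes of a half-translation surface are closed subsets of $\RP$. We use the following consequence of the case of radius one.

\begin{proposition}[Slopes avoiding a saddle connection \cite{dprt}]\label{prop:dprt}
Let $\beta$ be a saddle connection on a half-translation surface. The slopes of the saddle connections that do not cross $\beta$ lie in a countable closed subset of $\RP$. \qed
\end{proposition}

\section{Limits of simple geodesics}

In this section, we prove Theorem~\ref{thm:main}. It follows quickly from a statement about sequences.

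\begin{proposition}[Subsequences lie in one domain]\label{prop:subsequence}
Let $\gamma_n$ be a sequence of simple closed geodesics or simple saddle connections whose lengths tend to infinity. Then some ruled domain contains $\gamma_n$ for infinitely many $n$.
\end{proposition}

\subsection{Channels}\label{sec:channels}

We begin by describing the complement of a single geodesic. The channels defined below are the belts of \cite[Section 4]{protasov_23}.

Let $\gamma$ be a simple closed geodesic or a simple saddle connection that is not an edge. The edges cut $\gamma$ into \emph{chords}. Each chord joins two different sides of a triangle, apart from at most two chords that join a vertex to the opposite side. The chords cut the triangles into convex \emph{regions}. A \emph{slat} is a quadrilateral region between two consecutive chords that join the same two sides of a triangle. Thus, two opposite sides of a slat are chords, and the other two lie on edges.

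\begin{definition}[Channel]
A \emph{channel} of $\gamma$ is a maximal chain of slats in which consecutive slats share a side lying on an edge. The chords of these slats fit together into two subsegments of $\gamma$, called the \emph{banks} of the channel.
\end{definition}

\begin{lemma}[Few channels]\label{lem:few}
There are at most $C$ regions that are not slats, and at most $C$ channels. No channel closes up into an annulus.
\end{lemma}

\begin{proof}
In a given triangle, sort the chords according to the pair of sides they join, and put each chord that starts at a vertex into a class of its own. There are at most five classes, and consecutive chords in one class bound a slat. Hence at most six regions in this triangle are not slats.

If a channel were an annulus, then $\gamma$ would be closed and the two banks would run along its two sides. The union of the channel with $\gamma$ would then be a closed surface in $X$, which is impossible. Therefore, every channel ends on a region that is not a slat. Such a region meets each side of its triangle in at most one segment, so at most three channels end on it.
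\end{proof}

\begin{lemma}[Long channels are thin]\label{lem:thin}
A channel with $N$ slats unfolds to a convex quadrilateral in the plane. If $N$ is sufficiently large, then the angle between its banks is at most $C/N^2$, and every point of the quadrilateral lies within distance $C/N$ of a bank.
\end{lemma}

\begin{proof}
The banks unfold to straight segments $A$ and $B$. A chord is the entire intersection of a line with its triangle, so in each slat, either chord lies strictly on one side of the line through the other. It follows that each of $A$ and $B$ lies on one side of the line through the other. Hence they are opposite sides of a convex quadrilateral $Q$, which is tiled by the slats. Distinct slats have disjoint interiors in $S$, and so $\area(Q) \leq \area(S)$. By Lemma~\ref{lem:length}, we have $|A|, |B| \geq N/C$ for large $N$.

The segment $A$ and any point of $Q$ span a triangle contained in $Q$. Therefore, $Q$ lies within distance $w = 2\area(S)/|A|$ of the line through $A$. The angle $\alpha \in [0,\frac{\pi}{2}]$ between the two lines thus satisfies
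\[ \sin \alpha \leq \frac{w}{|B|} = \frac{2\area(S)}{|A|\,|B|}, \]
which gives the first bound.

Now project orthogonally to the line through $A$. The two remaining sides of $Q$ are no longer than the longest edge. For large $N$, the projections of $A$ and $B$ therefore overlap, and together they cover the projection of $Q$. So every point of $Q$ is within distance $w$ of $A \cup B$.
\end{proof}

\subsection{The limit is ruled}

For the rest of this section, let $\gamma_n$ be a sequence as in Proposition~\ref{prop:subsequence}. We pass to subsequences without changing notation. A convex polygon is allowed to degenerate to a segment or a point.

\begin{lemma}[Structure of the limit]\label{lem:limit}
After passing to a subsequence, there is a set $Y \subseteq S$, which is a finite union of compact convex polygons contained in the triangles, and there is a locally parallel line field $\xi$ on $Y \setminus \ZZ$, with the following properties:
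\begin{enumerate}[label=(\roman*)]
\item every point of $Y$ is the limit of a sequence of points $p_n \in \gamma_n$, and
\item if points $p_n \in \gamma_n$ converge to $p$ along a subsequence, then $p \in Y$; if moreover $p \notin \ZZ$, then the tangent lines of $\gamma_n$ at $p_n$ converge to $\xi(p)$ along that subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, we may assume that all $\gamma_n$ have the same number of channels. Label them. We may also assume that, for each label, the number of slats is either bounded or tends to infinity. In the second case, call the channel \emph{long}. The number of regions that do not belong to a long channel is bounded.

Call two chords in a triangle \emph{neighbours} if they bound a common slat of a long channel, and call the classes of the equivalence relation this generates \emph{bundles}. There are boundedly many bundles, so we may assume that their number in each triangle is constant. Let $K_{i,n}$ be the union of the chords in the $i$-th bundle of $\gamma_n$ and the slats between them. This is a convex quadrilateral or a segment. We may assume that it converges to a convex polygon $K_i$. Set $Y = \bigcup_i K_i$.

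Suppose that the long channels of $\gamma_n$ have $N_1, \ldots, N_k$ slats. By Lemma~\ref{lem:thin}, the angle between any two chords in one bundle is at most
\[ \sum_{j=1}^k N_j \cdot \frac{C}{N_j^2}, \]
and this tends to $0$. We may therefore assume that the directions of all chords in the $i$-th bundle converge to a single direction $\xi_i$.

Let $p \in K_i$. It is a limit of points of $K_{i,n}$, each of which lies on $\gamma_n$ or in a long channel. By Lemma~\ref{lem:thin}, there are points $p_n \in \gamma_n$ converging to $p$. This proves (i). If $p \notin \ZZ$, the same lemma shows that the tangent lines at these points converge to $\xi_i$.

Suppose that $p \notin \ZZ$ belongs to both $K_i$ and $K_j$, and that $\xi_i$ and $\xi_j$ give different lines at $p$. Choose an embedded Euclidean disc centred at $p$. Then $\gamma_n$ contains two chords of this disc that converge to different diameters. These chords cross for large $n$, which contradicts simplicity. Hence the $\xi_i$ define a line field $\xi$ on $Y \setminus \ZZ$. It is locally parallel because a small disc around $p$ meets only those $K_i$ that contain $p$.

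Finally, every point of $\gamma_n$ lies on a chord of some bundle, and (ii) follows.
\end{proof}

Call a maximal geodesic a \emph{leaf} of $Y$ if it is tangent to $\xi$ at some point of $Y \setminus \ZZ$. Since $\gamma_n$ has no endpoint in $X$, each compact segment of a leaf is a limit of segments of $\gamma_n$. By Lemma~\ref{lem:limit}, \emph{every leaf is contained in $Y$ and is everywhere tangent to $\xi$}.

Consider a small square centred at a point $p \in Y \setminus \ZZ$, with $\xi(p)$ horizontal. The set $Y$ meets this square in a union of horizontal segments, and it meets the vertical segment through $p$ in finitely many intervals. After shrinking the square, its open upper half is therefore either contained in $Y$ or disjoint from $Y$, and likewise for its lower half. Accordingly, we call that side of the leaf \emph{filled} or \emph{free} at $p$. Since leaves stay in $Y$, the type of a side is the same at all points of the leaf.

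\begin{lemma}[Finitely many free sides]\label{lem:free}
Only finitely many leaves have a free side, and each of them is a simple saddle connection or a simple closed geodesic.
\end{lemma}

\begin{proof}
Leaves cross neither themselves nor each other. A leaf with a free side lies in the union of the sides of the polygons $K_i$, so the total length of these leaves is finite. A maximal geodesic whose image has finite length is a saddle connection or is closed, and the lengths of such geodesics are bounded away from zero.
\end{proof}

\subsection{Long geodesics stay inside their limit}

The key lemma of this section rests on the following picture. A geodesic that runs beside $Y$ on a free side keeps finding free sides. It therefore drifts away from $Y$ at a constant rate, and nothing stops it until it is a definite distance away.

\begin{lemma}[No escape]\label{lem:escape}
We have $\gamma_n \subset Y$ for all sufficiently large $n$.
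\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there are points $q_n \in \gamma_n \setminus Y$ that converge to some $q \in Y$.

We first choose a leaf $l$ and one of its sides. If $q \notin \ZZ$, let $l$ be the leaf through $q$. If $q \in \ZZ$, follow $\gamma_n$ from $q_n$ to the boundary of a small cone around $q$, in a direction in which the distance to $q$ increases. These segments subtend angles of at most $\frac{\pi}{2}$ at $q$. We may assume that they converge to a radius of the cone, and this radius lies on a leaf $l$ by Lemma~\ref{lem:limit}. In either case, unfold a neighbourhood of $q$ so that $l$ lies on the horizontal axis. As $q_n \notin Y$, the point $q_n$ is not on this axis. We may assume that all $q_n$ lie on the same side of it.

Extend $l$ to a unit-speed path $\lambda \colon \R \to S$ with $\lambda(0) = q$ by the following rule: on reaching a vertex, continue along the geodesic that makes an angle of $\pi$ on the chosen side. For each compact interval $I$, there is some $\delta > 0$ such that the chosen side of $\lambda|_I$ is parametrised by a local isometry
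\[ \Phi \colon I \times (0,\delta) \to X, \qquad \lim_{y \to 0} \Phi(x,y) = \lambda(x). \]
We have $q_n = \Phi(x_n, y_n)$ with $x_n \to 0$ and $y_n \to 0$. Near $q_n$, the geodesic $\gamma_n$ is the image of a line
\begin{equation}\label{eq:line}
y = y_n + \varepsilon_n (x - x_n), \qquad \varepsilon_n \to 0.
\end{equation}
After passing to a subsequence and possibly reversing $\lambda$, we may assume that $\varepsilon_n \geq 0$. The image of $\Phi$ contains no vertex, so $\gamma_n$ follows this line for as long as the line remains in the domain of $\Phi$.

For each $T > 0$, it follows that $\lambda|_{[0,T]}$ is a limit of segments of $\gamma_n$. By Lemma~\ref{lem:limit}, the path $\lambda|_{[0,\infty)}$ runs along leaves of $Y$. We claim that the chosen side of each of these leaves is free. Indeed, suppose that it is filled at a point $\lambda(x) \notin \ZZ$. Then $\Phi(x,y_n) \in Y$ for large $n$, and $\xi$ is horizontal there. The leaf through this point contains $q_n$, contradicting $q_n \notin Y$.

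By Lemma~\ref{lem:free}, there are only finitely many oriented free sides, all of finite length, and each determines the next one along $\lambda$. Hence $\lambda(x)$ is periodic for large $x$, say with period $P$. We can therefore define $\Phi$ on a half-strip $[-1,\infty) \times (0,\delta)$, and it is $P$--periodic for large $x$.

If $\varepsilon_n = 0$, then $\gamma_n$ is a closed geodesic of length at most $P$. This fails for large $n$, so we may assume that $\varepsilon_n > 0$. Choose $x$ in the periodic range with $\lambda(x) \notin \ZZ$. As the chosen side is free, there is some $h \in (0,\delta)$ with $\Phi(x,h) \notin Y$. Over the points $x, x+P, x+2P, \ldots$, the heights of the line \eqref{eq:line} form an increasing arithmetic progression. Its first term and its common difference both tend to $0$ as $n \to \infty$. Thus $\Phi(x,h)$ is a limit of points of $\gamma_n$, which contradicts Lemma~\ref{lem:limit}.
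\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subsequence}]
Let $F$ be the union of the leaves of $Y$ that have a free side. For large $n$, the geodesic $\gamma_n$ is longer than each of these leaves, and it cannot cross any of them by Lemma~\ref{lem:escape}. So $\gamma_n \subset Y \setminus (F \cup \ZZ)$.

We claim that $F$ contains no closed leaf. If $c$ were such a leaf, then a thin Euclidean annulus with core curve $c$ would meet $\gamma_n$ for all large $n$. A maximal geodesic that meets this annulus either crosses $c$ or is parallel to $c$ and has the same length. Both are impossible for large $n$.

By Lemma~\ref{lem:free}, the set $F$ therefore consists of finitely many pairwise disjoint simple saddle connections. The set $Y \setminus (F \cup \ZZ)$ is open and closed in $X \setminus F$, so it is a finite union of components of $X \setminus F$. Each of these is ruled by $\xi$, and one of them contains infinitely many $\gamma_n$.
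\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are countably many saddle connections, and hence at most countably many ruled domains $W_1, W_2, \ldots$. If the theorem fails, then for each $n$ there is a simple closed geodesic or simple saddle connection $\gamma_n$ of length at least $n$ that lies in no $W_i$ with $i \leq n$. This contradicts Proposition~\ref{prop:subsequence}.
\end{proof}

\section{Geodesics in ruled domains}

In this section, we deduce Theorems~\ref{thm:criterion} and~\ref{thm:growth}. In general, $\mathrm{SL}(2,\R)$ does not act on $S$, but we can deform each ruled domain separately.

\subsection{Producing long closed geodesics}

We treat two cases, according to the pieces of the domain. The first is an application of Theorem~\ref{thm:vorobets}; compare the slit construction in \cite{fu_leininger}, which also relies on work of Vorobets.

\begin{lemma}[Domains without closed leaves]\label{lem:aperiodic}
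A ruled domain $W$ with no closed leaf contains arbitrarily long closed geodesics.
\end{lemma}

\begin{proof}
Let $M$ be a translation surface that covers $W^*$ with degree at most two. For $t \geq 1$, let $M_t$ be obtained by dividing horizontal lengths by $t$ and multiplying vertical lengths by $t$. By Theorem~\ref{thm:vorobets}, there are constants $\ell_0, h_0 > 0$ such that every $M_t$ has a cylinder of circumference at most $\ell_0$ and height at least $h_0$.

A saddle connection that enters this cylinder has to traverse it, and so has length at least $h_0$. The lifts of the slits are horizontal, so they are shorter than $h_0$ on $M_t$ for large $t$. Therefore, a core curve of the cylinder projects to a closed geodesic $c_t$ in $W$. In the metric of $W$, the total vertical length of $c_t$ is at most $\ell_0/t$. It is positive since $W$ has no closed leaf. Closed geodesics of bounded length form finitely many parallel families, and so realise only finitely many vertical lengths. Hence the length of $c_t$ tends to infinity.
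\end{proof}

The second case uses the familiar fact that shearing a union of horizontal cylinders is an almost periodic deformation.

\begin{lemma}[Unions of cylinders]\label{lem:periodic}
Let $W$ be a ruled domain whose pieces are all cylinders. If $W$ contains a closed geodesic transverse to the ruling, then it contains arbitrarily long closed geodesics.
\end{lemma}

\begin{proof}
Let $c$ be the given geodesic. It traverses a cyclic sequence of cylinders $C_1, \ldots, C_k$, possibly with repetitions. Let $w_j$ and $h_j$ be the circumference and the height of $C_j$. Say that $c$ enters $C_j$ at $p_{j-1}$ and leaves it at $p_j$, where $p_k = p_0$. Each $p_j$ is an interior point of a horizontal saddle connection in $W$. Choose oriented coordinates on each $C_j$ in which $c$ travels upwards. Then $c$ has the same inverse slope $\sigma = dx/dy$ in all of them.

Fix $\eta > 0$. By Dirichlet's theorem, there are arbitrarily large $s$ such that
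\[ s h_j = n_j w_j + \eta_j \qquad \text{with } n_j \in \mathbb{Z} \text{ and } |\eta_j| < \eta \]
for all $j$. Set $\bar\eta = \sum_j \eta_j / \sum_j h_j$, and let $c'$ be the geodesic that enters $C_1$ at $p_0$ with inverse slope $\sigma + s - \bar\eta$. Define
\[ d_j = \sum_{i \leq j} (\eta_i - \bar\eta\, h_i). \]
Choose $\eta$ so small that each $|d_j|$ is less than the distance from $p_j$ to the ends of its saddle connection. By induction on $j$, the geodesic $c'$ traverses $C_1, \ldots, C_j$ and leaves $C_j$ at horizontal distance $d_j$ from $p_j$. Since $d_k = 0$, it closes up. Its first passage through $C_1$ alone has length at least $|\sigma + s - \bar\eta|\, h_1$, and this is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $S$ has arbitrarily long simple closed geodesics. By Theorem~\ref{thm:main}, so does some ruled domain. Its closed leaves have bounded length, so one of these geodesics is transverse to the ruling.

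Conversely, suppose that a ruled domain $W$ contains a transverse closed geodesic. If some piece of $W$ has no closed leaf, apply Lemma~\ref{lem:aperiodic} to that piece. Otherwise, apply Lemma~\ref{lem:periodic}. In both cases, $W$ contains arbitrarily long closed geodesics. They are simple because they have constant slope.
\end{proof}

\subsection{Counting simple saddle connections}

\begin{lemma}[Subquadratic growth]\label{lem:subquadratic}
A ruled domain $W$ with non-empty boundary contains $o(R^2)$ saddle connections of length at most $R$.
\end{lemma}

\begin{proof}
A saddle connection in $W$ is a saddle connection on $W^*$ that crosses no slit, and there is at least one slit. By Proposition~\ref{prop:dprt}, the slopes of these saddle connections lie in a countable compact set. For any $\eta > 0$, this set is covered by finitely many intervals of total length less than $\eta$. Now lift to a translation surface covering $W^*$, apply Theorem~\ref{thm:dozier} to each interval, and let $\eta \to 0$.
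\end{proof}

For finer counting results on hyperelliptic translation surfaces with a slit, see \cite{amps}.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:aperiodic}, every ruled domain contains a closed geodesic, which is necessarily simple. So in case (i) there is no ruled domain. By Theorem~\ref{thm:main}, the simple saddle connections then have bounded length, and hence there are finitely many of them.

In case (ii), Lemma~\ref{lem:cylinder} provides an embedded cylinder with a vertex on each boundary component. The straight segments across the cylinder between these two vertices are simple saddle connections, and their lengths grow linearly with the number of twists. This gives the lower bound. Every ruled domain has non-empty boundary, so the upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:subquadratic}.

Case (iii) is proved in \cite{masur_88, masur_90}.
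\end{proof}

\section{Protasov's questions}

In this section, we prove the two parts of Theorem~\ref{thm:protasov} in turn.

\subsection{A polyhedron with five vertices}

A polyhedron with four vertices is a tetrahedron, and hence convex. The first part of the theorem thus follows from the next example.

\begin{example}[A non-convex bipyramid]
Let $ABCD$ be a regular tetrahedron with unit edges, and let $E$ be the midpoint of $AB$. The triangle $ECD$ cuts it into two tetrahedra $AECD$ and $BECD$. Cut the faces $AEC$, $ACD$ and $ADE$ open along $AE$ and unfold them, so that
\[ A = (0,0), \quad E = (\tfrac12, 0), \quad C = (\tfrac12, \tfrac{\sqrt3}{2}), \quad D = (-\tfrac12, \tfrac{\sqrt3}{2}), \quad E' = (-\tfrac12, 0), \]
where $E'$ is the second copy of $E$. For small $\eta > 0$, let $A_\eta = (0,-\eta)$. Note that $|A_\eta E| = |A_\eta E'|$.

Since $AECD$ is non-degenerate, there is a tetrahedron with the same base $ECD$ whose apex is at distances $|A_\eta E|$, $|A_\eta C|$ and $|A_\eta D|$ from the vertices of the base. Put it in the place of $AECD$. The two tetrahedra lie on opposite sides of the plane $ECD$, so their union is an embedded polyhedron $P_\eta \subset \R^3$. Its surface is obtained from that of $ABCD$ by replacing the rectangle $ECDE'$ with the pentagon $A_\eta ECDE'$, where $A_\eta E$ is glued to $A_\eta E'$. The cone angles are
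\[ \pi \text{ at } B, C, D, \qquad \pi - 2\arctan(2\eta) \text{ at } A_\eta, \qquad 2\pi + 2\arctan(2\eta) \text{ at } E. \]
Hence $P_\eta$ has exactly five vertices. It is not convex because the angle at $E$ exceeds $2\pi$.

The diagonal $EE'$ of the pentagon is a simple saddle connection on $P_\eta$. The component of its complement that surrounds $B$, $C$ and $D$ is isometric to the surface of $ABCD$ with the vertices and the segment $AE$ removed. All cone angles of $ABCD$ equal $\pi$, so this is a ruled domain, with ruling parallel to $AB$.

Now intersect $ABCD$ with a plane that is parallel to $AC$ and $BD$ and passes through an interior point of $EB$. The result is a closed geodesic that misses $AE$ and is transverse to the ruling. By Theorem~\ref{thm:criterion}, the polyhedron $P_\eta$ has arbitrarily long simple closed geodesics. They avoid the vertices, and so contain no edge.

For all but countably many $\eta$, the holonomy of $P_\eta$ is infinite.
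\end{example}

\subsection{Spherical polyhedra}

In positive curvature, there are no long channels at all.

\begin{proof}[Proof of Theorem~\ref{thm:protasov}\,(ii)]
After subdividing, we may assume that the triangles are convex and that each lies in an open hemisphere. The definitions of Section~\ref{sec:channels} still make sense, and Lemmas~\ref{lem:length} and~\ref{lem:few} hold with the same proofs.

Let $\gamma$ be a simple closed geodesic or a simple saddle connection that is not an edge, and unfold one of its channels onto the unit sphere. Both banks run along great circles. In each slat, either chord is the entire intersection of a great circle with the triangle, and the other chord lies strictly on one side of that great circle. This side is the same for all slats of the channel. So each bank stays in an open hemisphere, and has length less than $\pi$. By Lemma~\ref{lem:length}, the channel has boundedly many slats. By Lemma~\ref{lem:few}, it follows that $\gamma$ has boundedly many chords.

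A taut curve is either a simple closed geodesic or a union of at most $|\ZZ|$ simple saddle connections. Hence its length is bounded, and there are only finitely many possibilities for the sequence of edges and vertices that it meets.
\end{proof}

\end{document}
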